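\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{A short proof of the multipartite\\ Alon-Boppana-Serre theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DEF}[1]{{\em #1\/}}
\newenvironment{proof}%
{\noindent{\bf Proof.}\ }%
{\hfill$\Box$\par\bigskip}%

\begin{document}

\maketitle

\begin{abstract}
Mohar extended the Alon-Boppana-Serre theorem to graphs that are covered, in a
locally injective way, by the tree $T_D$ of a multipartite degree matrix $D$.
If the degrees are bounded, a positive proportion of the eigenvalues of such a
graph exceed $\rho(T_D)-\varepsilon$. We prove this theorem without counting
walks. An eigenvector of a ball in $T_D$ is summed over the fibres of the
projection, and one line of computation shows that the result is a good test
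vector. A separate short argument shows that the spectral radii of the
$r$-balls in $T_D$ converge at rate $O(r^{-2})$, as Mohar conjectured. This
makes the constants in the theorem explicit for every $D$.
\end{abstract}

\bigskip

{\bf Keywords:} eigenvalue, spectral radius, universal cover, locally
injective homomorphism.

\medskip

{\bf Math.\,Subj.\,Classification:} 05C50

\section{Introduction}

The infinite $d$-regular tree has spectral radius $2\sqrt{d-1}$ \cite{Ke}.
Alon and Boppana (see \cite{Al}) discovered that the second eigenvalue of a
large $d$-regular graph cannot be much smaller than this number, and Serre
\cite{Se} showed that the same is true of linearly many eigenvalues.

\begin{theorem}[Alon-Boppana-Serre]
\label{thm:ABS}
Given $d\ge2$ and $\varepsilon>0$, there is a $c>0$ such that at least $cn$
eigenvalues of any $d$-regular graph on $n$ vertices exceed
$2\sqrt{d-1}-\varepsilon$.
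\end{theorem}

Friedman \cite{Fr} and Nilli \cite{Ni} gave proofs that use radial test
vectors, and Cioab\u{a} \cite{Ci1} gave one that uses traces. Greenberg
\cite{Gr} and Cioab\u{a} \cite{Ci2} treated irregular graphs with a common
universal cover. Mohar \cite[Theorem 5.1]{Mo} went further and allowed the map
from the tree to the graph to be only locally injective. His theorem is the
subject of this note. It appears below as Theorem~\ref{thm:main}, with one
tacit and necessary hypothesis made explicit.

The heart of Mohar's proof is a comparison between balls in the tree and balls
in the graph. He expresses the spectral radius of each ball as the growth rate
of the number of closed walks at its centre, injects one set of walks into the
other, and passes to the limit. Interlacing then transfers the bound to the
whole graph. The later account by Jiang \cite{Ji} makes the comparison in the
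same way, and proves the growth rate formula in an appendix.

We replace this with a single application of the triangle inequality
(Lemma~\ref{lem:sum}), which writes down a test vector in the graph. Walks,
their asymptotics, traces and the Perron-Frobenius theorem are not needed. The
only fact about eigenvalues that we use is the Courant-Fischer formula. The
whole proof consists of Lemma~\ref{lem:sum} and two paragraphs in
Section~\ref{sect:main}.

The ingredients have precedents. Nonnegative vectors with $Ag\ge\lambda g$
occur in the work of Friedman and Nilli. Summing an eigenvector over the fibres
of a covering is an idea from the work on codes by Friedman and Tillich
\cite{FT} and by Navon and Samorodnitsky \cite{NS}. Ballmann, Matthiesen and
Polymerakis \cite{BMP} use an $\ell^2$ variant for Riemannian coverings. Our
observation is that this device needs only local injectivity, and so gives
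Mohar's theorem directly. The final step, choosing centres that are far apart,
is the usual one \cite{Fr,Ni,Mo}.

The last two sections are supplements, on which the main proof does not depend.
In Section~\ref{sect:rate} we make the constants explicit by proving
Conjecture~3.2 of \cite{Mo}; we know of no earlier proof of it.
Section~\ref{sect:neg} deals with negative eigenvalues.

Graphs are simple, and $u\sim w$ means that $u$ and $w$ are adjacent. A finite
graph $G$ has adjacency matrix $A=A(G)$ and eigenvalues
$\rho(G)=\lambda_1(G)\ge\lambda_2(G)\ge\cdots$. The Courant-Fischer formula
(see \cite{HJ}) states that
\begin{equation}
  \lambda_k(G)=\max_{\dim W=k}\ \min_{0\ne g\in W}\
  \frac{\langle g,Ag\rangle}{\langle g,g\rangle},
\label{eq:CF}
\end{equation}
where $W$ ranges over subspaces of $\mathbb R^{V(G)}$. In particular, passing
to an induced subgraph does not increase $\rho$. The \DEF{$r$-ball} $G_r(v)$ is
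the subgraph induced by the vertices within distance $r$ of $v$. A set of
vertices is \DEF{$r$-apart} if all distances between its members exceed $r$,
and $\alpha_r(G)$ is the largest size of such a set.

\section{Subuniversal covers and test vectors}
\label{sect:covers}

We recall the setting of \cite{Mo}. A \DEF{$t$-partite degree matrix} is a
$t\times t$ matrix $D=[d_{ij}]$ of nonnegative integers such that $d_{ij}>0$
if and only if $d_{ji}>0$, and such that the pairs $ij$ with $d_{ij}>0$ form a
connected graph on $\{1,\dots,t\}$. (A further balance condition is imposed in
\cite{Mo}. We shall not need it.)

The \DEF{universal cover} $T_D$ is the tree with vertex classes
$V_1,\dots,V_t$ in which each vertex of $V_i$ has exactly $d_{ij}$ neighbors in
$V_j$. It grows from a root $s$ one level at a time, and the class of a vertex
and that of its parent dictate how many children of each class it has. Hence,
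up to isomorphism, the ball $T_{D,r}(s)$ depends only on $r$ and on the class
of $s$.

The spectral radius of $T_D$ is defined as
$$
  \rho_D=\lim_{r\to\infty}\rho(T_{D,r}(s)).
$$
The sequence is nondecreasing and is bounded by the maximum degree. Its limit
does not depend on $s$, because a ball around one vertex lies in a larger ball
around any other. As there are only $t$ classes, for each $\varepsilon>0$ we
can fix an integer $r=r(D,\varepsilon)\ge0$ such that
\begin{equation}
  \rho(T_{D,r}(s))>\rho_D-\varepsilon\qquad\text{for all } s\in V(T_D).
\label{eq:r}
\end{equation}

A graph homomorphism is \DEF{locally injective} if no two neighbors of a vertex
have the same image. A locally injective homomorphism $T_D\to G$ is a
\DEF{subuniversal projection}, and if one exists then $D$ is a \DEF{subdegree
matrix} of $G$. The following lemma supplies our test vectors.

\begin{lemma}
\label{lem:sum}
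Let $\varphi:H\to G$ be a locally injective homomorphism of finite graphs, with
$H$ nonempty. Then there is a nonzero vector $g\ge0$, supported on the image of
$\varphi$, such that $A(G)g\ge\rho(H)g$ in every coordinate.
\end{lemma}

\begin{proof}
Let $f$ be an eigenvector of $H$ for $\rho(H)$, and put
$g(x)=\sum_{u\in\varphi^{-1}(x)}|f(u)|$. For every vertex $x$ of $G$,
$$
  \rho(H)\,g(x)\ \le\ \sum_{u\in\varphi^{-1}(x)}\ \sum_{w\sim u}|f(w)|
  \ \le\ \sum_{w:\ \varphi(w)\sim x}|f(w)|\ =\ \sum_{y\sim x}g(y).
$$
The first step is the triangle inequality applied to
$\rho(H)f(u)=\sum_{w\sim u}f(w)$. For the second, each $w$ in the double sum
satisfies $\varphi(w)\sim x$, and it occurs only once because at most one of
its neighbors is mapped to $x$.
\end{proof}

\section{The multipartite theorem}
\label{sect:main}

Let $U_D(G)$ be the set of vertices of $G$ that lie in the image of some
subuniversal projection $T_D\to G$. Different vertices may use different
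projections.

\begin{theorem}[Mohar]
\label{thm:main}
Let\/ $D$ be a multipartite degree matrix and let $\varepsilon>0$. There is an
integer $r=r(D,\varepsilon)$ such that the following hold for every finite
graph $G$.

{\rm (a)} If\/ $U_D(G)$ contains $k\ge1$ vertices that are $(2r+1)$-apart, then
$\lambda_k(G)>\rho_D-\varepsilon$.

{\rm (b)} If\/ $G$ has maximum degree at most $\Delta$, then at least
$c\,|U_D(G)|$ of its eigenvalues exceed $\rho_D-\varepsilon$, where
$c=(\Delta+1)^{-(2r+1)}$.
\end{theorem}

\begin{proof}
(a) Take $r$ as in (\ref{eq:r}) and write $\theta=\rho_D-\varepsilon$. Let
$v_1,\dots,v_k$ be the given vertices, and let $v_i=\varphi_i(s_i)$, where
$\varphi_i$ is a subuniversal projection. Lemma~\ref{lem:sum}, applied to the
restriction of $\varphi_i$ to $T_{D,r}(s_i)$, gives a vector $g_i\ge0$
supported in $G_r(v_i)$ with
$$
  \langle g_i,Ag_i\rangle\ \ge\ \rho(T_{D,r}(s_i))\,\langle g_i,g_i\rangle
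  \ >\ \theta\,\langle g_i,g_i\rangle .
$$
For $i\ne j$ the supports of $g_i$ and $g_j$ are at distance at least $2$, so
$\langle g_i,g_j\rangle=\langle g_i,Ag_j\rangle=0$. Thus the $g_i$ span a space
of dimension $k$ in which every $g\ne0$ satisfies
$\langle g,Ag\rangle>\theta\langle g,g\rangle$. By (\ref{eq:CF}),
$\lambda_k(G)>\theta$.

(b) Let $S$ be a maximal $(2r+1)$-apart subset of $U_D(G)$. The $(2r+1)$-balls
around its members cover $U_D(G)$, and each has at most $(\Delta+1)^{2r+1}$
vertices. So $|S|\ge c\,|U_D(G)|$, and (a) applies.
\end{proof}

When $U_D(G)=V(G)$, the hypothesis of (a) reads $\alpha_{2r+1}(G)\ge k$, and
(b) yields $cn$ eigenvalues, where $n=|V(G)|$. This is Theorem~5.1 of
\cite{Mo}. The statement there asks only that $D$ be a subdegree matrix of $G$,
but its proof takes a preimage in $T_D$ of each $v_i$. Some such assumption is
indispensable. Indeed, attach a long path to a vertex $z$ of $K_4$. The
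resulting graph $G$ has subdegree matrix $D=[3]$ and maximum degree $4$, and
$\alpha_{2r+1}(G)$ is as large as we please. But $G-z$ has maximum degree $2$,
so $\lambda_2(G)\le\rho(G-z)\le2$ by interlacing, whereas $\rho_D=2\sqrt2$.

In the applications to degree conditions, $U_D(G)=V(G)$ holds automatically.
Suppose that $V(G)=U_1\cup U_2$, where the two sets may overlap, and that each
vertex of $U_i$ has at least $d_i\ge1$ neighbors in $U_{3-i}$. Let $T_D$ be the
$(d_1,d_2)$-biregular tree. Send a root in $V_i$ to any chosen vertex of $U_i$,
and its children to distinct neighbors of that vertex in $U_{3-i}$. Continue
level by level. When a later vertex of $V_j$ has been sent to $x\in U_j$, its
$d_j-1$ children can be sent to distinct neighbors of $x$ in $U_{3-j}$ that
avoid the image of its parent. So every vertex of $G$ lies in $U_D(G)$. For
$d_1,d_2\ge2$ we have $\rho_D=\sqrt{d_1-1}+\sqrt{d_2-1}$ (see \cite{MW}), and
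we recover the two-partite bound of \cite{Mo}. The choice $U_1=U_2=V(G)$ and
$d_1=d_2=d$ gives Theorem~\ref{thm:ABS}, even for graphs of minimum degree at
least $d$ and bounded maximum degree.

\section{The rate of convergence}
\label{sect:rate}

Mohar estimated $r(D,\varepsilon)$ for $D=[d]$, and conjectured that
$\rho_D-\rho(T_{D,r}(s))=O(r^{-2})$ for every $D$. Jiang \cite{Ji} weighted the
levels of a tree by the eigenvector of a path, and obtained a bound of the
shape below with an average over the degrees in place of the spectral radius.
We apply the same weights to an eigenvector of the tree and sum over their
translates, in the manner of the IMS localization formula \cite{CFKS}.

\begin{lemma}
\label{lem:rate}
For every finite tree $F$ and every $r\ge0$, some $r$-ball of $F$ has spectral
radius at least $\rho(F)\cos\frac{\pi}{r+2}$.
\end{lemma}

\begin{proof}
Let $\mu$ be the largest spectral radius of an $r$-ball in $F$, let $A=A(F)$,
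and let $f$ be a unit eigenvector for $\rho(F)$. Choose a root, and let $h(u)$
be the distance from the root to $u$. Put $a_i=\sin\frac{i\pi}{r+2}$ for
$1\le i\le r+1$, and $a_i=0$ for all other integers $i$. For $j\in\mathbb Z$
define $f_j(u)=a_{h(u)-j}\,f(u)$.

The vector $f_j$ is supported on $r+1$ consecutive levels. Each component of
the forest induced by these levels lies in the $r$-ball around its vertex
nearest to the root. Hence
$\langle f_j,Af_j\rangle\le\mu\langle f_j,f_j\rangle$. Every edge joins two
consecutive levels, so summing over $j$ gives
$$
  \rho(F)\sum_i a_ia_{i+1}\ \le\ \mu\sum_i a_i^2 .
$$
Finally, $a_{i-1}+a_{i+1}=2a_i\cos\frac{\pi}{r+2}$ for $1\le i\le r+1$.
Multiplying by $a_i$ and summing, we get
$\sum_i a_ia_{i+1}=\cos\frac{\pi}{r+2}\,\sum_i a_i^2$.
\end{proof}

\begin{theorem}
\label{thm:rate}
If\/ $D$ is a $t$-partite degree matrix, $s\in V(T_D)$ and $r\ge t-1$, then
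$$
  \rho(T_{D,r}(s))\ \ge\ \rho_D\cos\frac{\pi}{r-t+3}
  \ \ge\ \rho_D-\frac{\pi^2\rho_D}{2(r-t+3)^2}.
$$
\end{theorem}

\begin{proof}
Let $q=r-t+1$. Among the at most $t$ isomorphism types of $q$-balls in $T_D$,
choose one, centred in $V_i$ say, whose spectral radius $\mu$ is largest.
Lemma~\ref{lem:rate} gives $\mu\ge\rho(T_{D,R}(s))\cos\frac{\pi}{q+2}$ for
every $R$, and hence $\mu\ge\rho_D\cos\frac{\pi}{q+2}$. Since the graph of $D$
is connected, some $s'\in V_i$ is within distance $t-1$ of $s$. Then
$T_{D,r}(s)$ contains $T_{D,q}(s')$, so $\rho(T_{D,r}(s))\ge\mu$. The second
inequality follows from $\cos x\ge1-x^2/2$.
\end{proof}

This confirms the conjecture, as the finitely many smaller values of $r$ can be
absorbed into the constant. It also shows that (\ref{eq:r}), and therefore
Theorem~\ref{thm:main}, holds with
$$
  r(D,\varepsilon)=t-1+\Bigl\lfloor\pi\sqrt{\rho_D/(2\varepsilon)}\Bigr\rfloor .
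$$

\section{Negative eigenvalues}
\label{sect:neg}

In the absence of short odd cycles, the same vectors serve at the lower end of
the spectrum. This gives Theorem~7.2 of \cite{Mo}, again with the role of
$U_D(G)$ made explicit.

\begin{corollary}
Let $D$, $\varepsilon$, $r$, $\Delta$ and $c$ be as in Theorem~\ref{thm:main}.
If a finite graph $G$ of maximum degree at most $\Delta$ has no odd cycle of
length at most $2r+1$, then at least $c\,|U_D(G)|$ of its eigenvalues are
smaller than $-\rho_D+\varepsilon$.
\end{corollary}

\begin{proof}
Use the notation from the proof of Theorem~\ref{thm:main}. No edge of
$G_r(v_i)$ joins two vertices at equal distance from $v_i$, since such an edge
would give an odd cycle of length at most $2r+1$. So if we change the sign of
$g_i$ at the vertices whose distance from $v_i$ is odd, then
$\langle g_i,Ag_i\rangle$ changes sign, while the norm and the support of $g_i$
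stay the same. The rest of that proof now applies to $-A$.
\end{proof}

\end{document}
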